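\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ent}{\mathrm{ent}}
\newcommand{\ment}{\mathrm{ment}}
\newcommand{\Tr}{\mathrm{Tr}}
\let\epsilon\varepsilon

\title{Sequence entropy determines scaling entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that the sequences along which a measure-preserving action of a countable group has zero Kushnirenko entropy determine its scaling entropy. For a single transformation we obtain a variational principle between sequence entropy and a mean version of slow entropy, and we show that the entropy dimensions of Ferenczi--Park and of Dou--Huang--Park coincide. In contrast, two ergodic transformations can have the same entropy along every sequence and different polynomial slow entropies.
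\end{abstract}

\section{Introduction}

How should one measure the complexity of a measure-preserving system with zero entropy? There are two classical answers. The first is to observe the system only along a sparse sequence of times, which gives Kushnirenko's sequence entropy \cite{Ku}. The second is to observe it at all times, to identify orbits that are close in the Hamming distance, and to study the subexponential growth of the number of orbits that remain. This gives the slow entropy of Katok and Thouvenot \cite{KT}, Ferenczi's complexity \cite{Fe} and Vershik's scaling entropy \cite{Ve} (for surveys see \cite{KKW,VVZ}).

The two approaches agree at the bottom of the scale. A transformation has zero entropy along every sequence if and only if it has discrete spectrum \cite{Ku}, and this is also equivalent to bounded Hamming complexity \cite{Fe,VPZ}; see \cite{LYZ} for a recent version for individual partitions. Vershik noted the resemblance but regarded it as superficial \cite{Ve}. It is known that sequence entropy can be estimated from above with Hamming covering numbers (the invariants are compared in \cite[Section 3.7.2]{VVZ}). To our knowledge it has remained open whether the growth of these numbers can be recovered from sequence entropy. In particular, the literature contains two measure-theoretic entropy dimensions, one defined with Hamming balls \cite{FP} and one with sequences \cite{DHP2}. In this paper we determine what each of the two approaches says about the other.

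We show that if an action has zero entropy along every sequence along which a second action does, then its scaling entropy is at most that of the second (Theorem \ref{main}). This holds for every countably infinite group and along every sequence of finite sets, and in this form the converse is also true. For a single transformation, scaling entropy is precisely the growth of the entropy generating sequences (Theorem \ref{generating}), so the two entropy dimensions coincide. The numerical values of sequence entropy give an exact formula for a mean version of slow entropy (Theorem \ref{variational}).

Scaling entropy records the logarithm of the number of orbits only up to multiplicative constants. This loss is unavoidable: we construct two ergodic transformations with the same entropy along every sequence, whose polynomial slow entropies are $3$ and $4$ (Theorem \ref{threefour}). In the other direction, the Hamming covering numbers along intervals do not even determine which sequences have zero entropy (Theorem \ref{inverse}).

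The closest previous results are topological. Dou, Huang and Park computed the upper topological entropy dimension with entropy generating sequences \cite{DHP1}, and Carrasco-Vargas found systems that are distinguished by topological slow entropy but not by topological sequence entropy \cite{CV}. These results count orbits with the Bowen metric and do not apply to Hamming covering numbers. Our main tool is that a small random set of times already separates most pairs of orbits that are far apart on average (Lemma \ref{sampling}). This use of random sampling goes back to Dudley's bound for the metric entropy of Vapnik--Chervonenkis classes \cite{Du}.

Section 2 contains the definitions. In Section 3 we prove the sampling lemma and the positive results. The two examples are constructed in Section 4.

\section{Preliminaries}

In what follows $G$ is a countably infinite group, and $G\curvearrowright(X,\mu)$ and $G\curvearrowright(Y,\nu)$ are measure-preserving actions on standard probability spaces. They need not be ergodic. Partitions are finite and measurable, $\cP(x)$ is the atom of $\cP$ that contains $x$, and finite subsets of $G$ are assumed to be nonempty. By a \textbf{transformation} we mean the generator $T$ of an action of $\Z$.

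\subsection{Sequence entropy}

For a partition $\cP$ and a finite set $F\subseteq G$ we write $\cP^F=\bigvee_{s\in F}s^{-1}\cP$. The \textbf{name} of $x$ on $F$ is $(\cP(sx))_{s\in F}$. Shannon entropy is denoted by $H_\mu$. Note that $H_\mu(\cP^{Fg})=H_\mu(\cP^F)$ for every $g\in G$.

\begin{definition}[\cite{Ku}]
Let $S=(s_1,s_2,\dots)$ be a sequence of distinct elements of $G$ and $S_k=\{s_1,\dots,s_k\}$. The \textbf{sequence entropy} along $S$ is given by
\[
h^S_\mu(\cP)=\limsup_{k\to\infty}\frac1kH_\mu(\cP^{S_k}),\qquad h^S_\mu(X)=\sup_\cP h^S_\mu(\cP).
\]
For a transformation we also write $h^S(T)$.
\end{definition}

Since $h^S_\mu(\cP)\leq h^S_\mu(\cQ)+H_\mu(\cP|\cQ)$, the supremum may be taken over any increasing sequence of partitions that generates the $\sigma$-algebra.

\subsection{Scaling entropy}

The \textbf{Hamming distance} associated with $\cP$ and $F$ is
\[
d_F(x,y)=\frac1{|F|}\,|\{s\in F:\cP(sx)\neq\cP(sy)\}|.
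\]

\begin{definition}
An \textbf{$\epsilon$-partition} for $(\cP,F)$ is a partition $\{W_0,W_1,\dots,W_N\}$ of $X$, with $N\geq1$ and empty atoms allowed, such that $\mu(W_0)\leq\epsilon$ and $W_1,\dots,W_N$ have $d_F$-diameter at most $\epsilon$. We denote by $N_\mu(\cP,F,\epsilon)$ the least possible $N$, and by $H_\mu(\cP,F,\epsilon)$ the infimum of the Shannon entropies of the $\epsilon$-partitions. We set
\[
\Phi_\mu(\cP,F,\epsilon)=1+\log N_\mu(\cP,F,\epsilon).
\]
When $G=\Z$ and $F=[0,n)$ we write $n$ in place of $F$.
\end{definition}

In a partition with entropy $H$, the atoms of measure less than $e^{-H/\epsilon}$ have total measure at most $\epsilon$, by Markov's inequality. Hence
\begin{equation}\label{markov}
\log N_\mu(\cP,F,\epsilon)\leq\frac{H_\mu(\cP^F)}{\epsilon},\qquad
\epsilon\log N_\mu(\cP,F,2\epsilon)\leq H_\mu(\cP,F,\epsilon)\leq\Phi_\mu(\cP,F,\epsilon).
\end{equation}

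\begin{definition}
Let $\{F_n\}$ be a sequence of finite subsets of $G$. We say that the \textbf{scaling entropy} of $X$ along $\{F_n\}$ is at most that of $Y$ if for every partition $\cP$ of $X$ and $\epsilon>0$ there exist a partition $\cQ$ of $Y$ and $\delta>0$ such that
\[
\Phi_\mu(\cP,F_n,\epsilon)=O(\Phi_\nu(\cQ,F_n,\delta)).
\]
The scaling entropies are equal if each is at most the other.
\end{definition}

This is Vershik's invariant, written with partitions in place of admissible metrics (see \cite{VVZ}). Usually $\{F_n\}$ is a F\o lner sequence.

\subsection{Slow entropy and entropy dimension}

Let $T$ be a transformation. A \textbf{gauge} is an increasing, concave and unbounded function $b:[0,\infty)\to[0,\infty)$ with $b(t)/t\to0$. Concavity gives $b(\lambda t)\leq\lambda b(t)$ for $\lambda\geq1$.

\begin{definition}
The \textbf{slow entropy} and the \textbf{mean slow entropy} of $T$ with respect to a gauge $b$ are, respectively,
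\[
\ent_b(T)=\sup_{\cP,\epsilon}\limsup_{n\to\infty}\frac{\log N_\mu(\cP,n,\epsilon)}{b(n)},\qquad
\ment_b(T)=\sup_{\cP,\epsilon}\limsup_{n\to\infty}\frac{H_\mu(\cP,n,\epsilon)}{b(n)}.
\]
\end{definition}

The first quantity is the upper slow entropy of \cite{KT} for the scale $a_n(\chi)=e^{\chi b(n)}$. For $b(t)=\log(1+t)$ it is called the \textbf{polynomial slow entropy}. The second one weighs the orbits by their measure instead of counting them. By \eqref{markov} we have $\ment_b(T)\leq\ent_b(T)$, and one of them vanishes if and only if the other does.

An \textbf{increasing sequence} will always be a strictly increasing sequence $S$ of nonnegative integers, and we write $S(n)=|S\cap[0,n)|$. We say that $S$ is \textbf{entropy generating} for $\cP$ if $\liminf_k H_\mu(\cP^{S_k})/k>0$.

\begin{definition}
The \textbf{upper entropy dimension} of $T$ in the sense of Ferenczi and Park \cite{FP}, and in the sense of Dou, Huang and Park \cite{DHP2}, is given respectively by
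\[
\sup_{\cP,\epsilon}\limsup_{n\to\infty}\frac{\log\Phi_\mu(\cP,n,\epsilon)}{\log n}
\qquad\text{and}\qquad
\sup_{\cP,S}\limsup_{n\to\infty}\frac{\log S(n)}{\log n}.
\]
Here $S$ ranges over the entropy generating sequences for $\cP$, and $\sup\emptyset=0$. The two \textbf{lower entropy dimensions} are defined with $\liminf$ in place of $\limsup$.
\end{definition}

\section{Characterization of scaling entropy}

\subsection{Random sampling}

The next lemma turns information about sparse sets of times into information about the Hamming distance.

\begin{lemma}\label{sampling}
Let $\cP$ be a partition, $F\subseteq G$ a finite set and $0<\epsilon<1$. Let $s_1,\dots,s_m$ be independent and uniformly distributed in $F$, $R=\{s_1,\dots,s_m\}$ and $h=\E H_\mu(\cP^R)$. If $h+\log2\leq\epsilon^2m/4$, then
\[
\log N_\mu(\cP,F,\epsilon)\leq m\qquad\text{and}\qquad H_\mu(\cP,F,\epsilon)\leq h+\log4.
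\]
\end{lemma}

\begin{proof}
Let $B(x)=\{y:d_F(x,y)\leq\epsilon/4\}$, $\ell(x)=-\log\mu(B(x))$ and $t=\epsilon m/4$. The probability that $y\in\cP^R(x)$ is $(1-d_F(x,y))^m$, which is at most $e^{-t}$ when $y\notin B(x)$. Thus
\[
\E\,\mu(\cP^R(x))\leq e^{-\ell(x)}+e^{-t}\leq2e^{-\min(\ell(x),t)}.
\]
Since $H_\mu(\cP^R)=-\int\log\mu(\cP^R(x))\,d\mu(x)$, Jensen's inequality gives
\begin{equation}\label{jensen}
\int\min(\ell,t)\,d\mu\leq h+\log2\leq\epsilon t.
\end{equation}
In particular $W_0=\{\ell>t\}$ has measure at most $\epsilon$.

Suppose $W_0,\dots,W_{i-1}$ have been defined and do not cover $X$. Choose $x_i$ that minimizes $\ell$ among the uncovered points, and let $W_i$ be the set of uncovered points $x$ with $d_F(x,x_i)\leq\epsilon/2$. There are finitely many names on $F$, so this process ends with an $\epsilon$-partition $\cW=\{W_0,\dots,W_N\}$. The points $x_i$ are at distance greater than $\epsilon/2$ from each other. Hence the sets $B(x_i)$ are disjoint. Each has measure at least $e^{-t}$, so $\log N\leq t\leq m$.

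The numbers $q_0=1/2$ and $q_i=\mu(B(x_i))/2$, $1\leq i\leq N$, have sum at most $1$, and $\ell(x_i)\leq\ell$ on $W_i$. By Gibbs' inequality and \eqref{jensen},
\[
H_\mu(\cW)\leq-\sum_{i=0}^N\mu(W_i)\log q_i\leq\log2+\int_{X\setminus W_0}\ell\,d\mu\leq h+\log4.\qedhere
\]
\end{proof}

The opposite estimate is a standard application of Fano's inequality. Let $\kappa_\cP=3+2\log|\cP|$.

\begin{lemma}\label{fano}
Let $s_1,\dots,s_m$ be random elements of a finite set $F\subseteq G$, not necessarily independent, each of which takes every value with probability at most $M/|F|$. If $R=\{s_1,\dots,s_m\}$, then
\[
\E H_\mu(\cP^R)\leq H_\mu(\cP,F,\epsilon)+m\kappa_\cP\sqrt{M\epsilon}.
\]
\end{lemma}

\begin{proof}
Let $\cW$ be an $\epsilon$-partition. Choose a point in each nonempty atom, and use its name as a guess for the names of the points of that atom. Let $e(s)$ be the measure of the set where the guess is wrong at $s$. The average of $e$ over $F$ is at most $2\epsilon$, so $\E e(s_i)\leq2M\epsilon$. The binary entropy function is bounded by $2\sqrt{e}$ at $e$, so Fano's inequality gives $H_\mu(s^{-1}\cP|\cW)\leq(2+\log|\cP|)\sqrt{e(s)}$. Now take expectations in
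\[
H_\mu(\cP^R)\leq H_\mu(\cW)+\sum_{i=1}^mH_\mu(s_i^{-1}\cP|\cW)
\]
and use the concavity of the square root.
\end{proof}

\subsection{Comparison of two actions}

When $G=\Z$ and $Y$ is a single point, the following theorem recovers the fact that zero entropy along all sequences implies bounded complexity \cite{Ku,Fe,VPZ}. That case is usually proved through discrete spectrum, which has no counterpart for a general $Y$.

\begin{theorem}\label{main}
Let $G\curvearrowright(X,\mu)$ and $G\curvearrowright(Y,\nu)$ be measure-preserving actions of a countably infinite group. The following conditions are equivalent.
\begin{enumerate}
\item Every sequence $S$ with $h^S_\nu(Y)=0$ satisfies $h^S_\mu(X)=0$.
\item For every partition $\cP$ of $X$ and $\eta>0$ there exist a partition $\cQ$ of $Y$ and $C>0$ such that, for every finite $R\subseteq G$,
\[
H_\mu(\cP^R)\leq CH_\nu(\cQ^R)+\eta|R|+C.
\]
\item For every partition $\cP$ of $X$ and $\epsilon>0$ there exist a partition $\cQ$ of $Y$ and $\delta,C>0$ such that, for every finite $F\subseteq G$,
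\[
\Phi_\mu(\cP,F,\epsilon)\leq C\,\Phi_\nu(\cQ,F,\delta).
\]
\item Along every sequence of finite sets, the scaling entropy of $X$ is at most that of $Y$.
\end{enumerate}
If $G=\Z$, it is enough to consider increasing sequences in (1).
\end{theorem}

\begin{proof}
We first show that (1) implies (2). Suppose that (2) fails for $\cP$ and $\eta$, and let $\cQ_1,\cQ_2,\dots$ be increasing partitions that generate the $\sigma$-algebra of $Y$. For every $j$ there is a finite set $R_j$, of cardinality $m_j$, with
\[
H_\mu(\cP^{R_j})>jH_\nu(\cQ_j^{R_j})+\eta m_j+j.
\]
The left side is at most $m_j\log|\cP|$. Hence $m_j\to\infty$ and
\begin{equation}\label{blocks}
H_\mu(\cP^{R_j})\geq\eta m_j,\qquad H_\nu(\cQ_j^{R_j})\leq\frac{\log|\cP|}{j}\,m_j.
\end{equation}
Passing to a subsequence preserves \eqref{blocks}, so we may assume that $m_{j+1}\geq2m_j$.

We build $S$ in stages. At stage $j$ we append blocks of the form $R_jg$, each disjoint from the terms already listed, until the length of the list is at least $m_{j+1}$. Such translates exist because $G$ is infinite, and if $G=\Z$ we can make the list increasing. The length $k_j$ after stage $j$ satisfies $m_{j+1}\leq k_j<2m_{j+1}\leq m_{j+2}$, so every stage has at least one block.

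The first block of stage $j+1$ ends at a position $k\leq3m_{j+1}$, and there $H_\mu(\cP^{S_k})\geq\eta m_{j+1}$. Thus $h^S_\mu(X)\geq\eta/3$. On the other hand, if the position $k$ belongs to a stage $j\geq2$ then $k\geq m_j$, so $S_k$ is contained in a union of blocks of total size at most $2k$. Fix $i\leq i'$. The blocks before stage $i'$ have bounded total size, and we apply \eqref{blocks} and subadditivity to the others. This gives $h^S_\nu(\cQ_i)\leq2\log|\cP|/i'$. Letting $i'\to\infty$ we conclude that $h^S_\nu(Y)=0$, so (1) fails.

Next we show that (2) implies (3). Let $0<\epsilon<1$. Apply (2) with $\eta=\epsilon^2/16$, and choose $\delta$ with $C\kappa_\cQ\sqrt\delta\leq\epsilon^2/16$. Given $F$, let
\[
m=\lceil8\epsilon^{-2}(C\,\Phi_\nu(\cQ,F,\delta)+C+1)\rceil
\]
and let $R$ be as in Lemma \ref{sampling}. By (2), and by Lemma \ref{fano} applied to $\cQ$ with $M=1$,
\[
\E H_\mu(\cP^R)+\log2\leq C\,\Phi_\nu(\cQ,F,\delta)+C\kappa_\cQ\sqrt\delta\,m+\eta m+C+1\leq\frac{\epsilon^2m}4.
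\]
Lemma \ref{sampling} gives $\Phi_\mu(\cP,F,\epsilon)\leq1+m$. Since $\Phi_\nu\geq1$, this proves (3).

Clearly (3) implies (4). Finally, assume (4) and let $h^S_\nu(Y)=0$. Given $\cP$ and $\epsilon$, we apply (4) to $\{S_k\}$ and obtain $\cQ$, $\delta$ and a constant $C$. Lemma \ref{fano}, applied to a uniformly random ordering of $S_k$, and \eqref{markov} give
\[
H_\mu(\cP^{S_k})\leq\Phi_\mu(\cP,S_k,\epsilon)+k\kappa_\cP\sqrt\epsilon\leq C+\frac C\delta H_\nu(\cQ^{S_k})+k\kappa_\cP\sqrt\epsilon.
\]
Therefore $h^S_\mu(\cP)\leq\kappa_\cP\sqrt\epsilon$ for every $\epsilon$, and (1) holds.
\end{proof}

\begin{corollary}\label{same}
Two actions of $G$ have zero entropy along the same sequences if and only if they have the same scaling entropy along every sequence of finite sets.
\end{corollary}

\subsection{Entropy dimension}

For a transformation, the scaling entropy along intervals can be read directly from the sequences.

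\begin{theorem}\label{generating}
Let $T$ be a transformation and $\cP$ a partition.
\begin{enumerate}
\item For every $\epsilon>0$, either $\Phi_\mu(\cP,n,\epsilon)$ is bounded or there is an entropy generating sequence $S$ for $\cP$ with $\Phi_\mu(\cP,n,\epsilon)=O(S(n))$.
\item For every entropy generating sequence $S$ for $\cP$ there exists $\epsilon>0$ with $S(n)=O(\Phi_\mu(\cP,n,\epsilon))$.
\end{enumerate}
\end{theorem}

\begin{proof}
To prove (1), let $c=\epsilon^2/2$. We go through the integers $t\geq0$ in order, and put $t$ in $S$ if and only if
\[
H_\mu(T^{-t}\cP\,|\,\cP^{S\cap[0,t)})>c,
\]
where $\cP^\emptyset$ is the trivial partition. By the chain rule $H_\mu(\cP^{S_k})\geq ck$, so $S$ is either finite or entropy generating.

Fix $n$ and let $\cW=\cP^{S\cap[0,n)}$. Then $H_\mu(T^{-t}\cP|\cW)\leq c$ for all $t\in[0,n)$. On each atom of $\cW$, guess for every $t$ the most likely value of $\cP(T^tx)$. A probability vector $p$ has entropy at least $-\log\max_ip_i\geq1-\max_ip_i$, so for each $t$ the guess is wrong on a set of measure at most $c$. Hence the points with more than $\epsilon n/2$ wrong guesses form a set $W_0$ of measure at most $\epsilon$. After removing $W_0$, every atom of $\cW$ has diameter at most $\epsilon$. Thus $N_\mu(\cP,n,\epsilon)\leq|\cP|^{S(n)}$, which proves (1).

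To prove (2), let $c>0$ be such that $H_\mu(\cP^{S_k})\geq ck$ for all large $k$. We apply Lemma \ref{fano}, with $F=[0,2n)$ and $M=2$, to the translate of $S\cap[0,n)$ by a uniform element of $[0,n)$. For large $n$ we obtain
\[
cS(n)\leq\Phi_\mu(\cP,2n,2\epsilon)+2\kappa_\cP\sqrt\epsilon\,S(n).
\]
Joining an $\epsilon$-partition for $(\cP,[0,n))$ with its preimage under $T^n$ shows that $\Phi_\mu(\cP,2n,2\epsilon)\leq2\Phi_\mu(\cP,n,\epsilon)$. It remains to choose $\epsilon$ with $2\kappa_\cP\sqrt\epsilon\leq c/2$.
\end{proof}

Taking logarithms we obtain the following.

\begin{corollary}
For every transformation, the upper entropy dimensions of Ferenczi--Park and of Dou--Huang--Park coincide, and so do the lower ones.
\end{corollary}

\subsection{A variational principle}

So far we have only used whether sequence entropy is positive. We now use its value. For a gauge $b$ and an increasing sequence $S$ let
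\[
d_b(S)=\liminf_{n\to\infty}\frac{S(n)}{b(n)}.
\]
The device of padding a sequence with a regular one, used at the end of the next proof, also appears in \cite{DHP2}.

\begin{theorem}\label{variational}
For every transformation $T$ and every gauge $b$,
\[
\ment_b(T)=\sup\{d_b(S)\,h^S(T):S\text{ increasing},\ 0<d_b(S)<\infty\}.
\]
\end{theorem}

\begin{proof}
We first show that
\begin{equation}\label{upper}
d\cdot h^S(T)\leq\ment_b(T)\qquad\text{whenever }0<d<d_b(S).
\end{equation}
We may assume that $\ment_b(T)$ is finite. Fix $\cP$ and $\gamma,\epsilon>0$. Given $k$, let $n=s_k+1$ and $n'=n+\lceil\gamma n\rceil$. For large $k$ we have $k=S(n)\geq d\,b(n)$. Translate $S_k$ by a uniform element of $[0,\lceil\gamma n\rceil)$ and apply Lemma \ref{fano} with $F=[0,n')$ and $M=1+1/\gamma$. This gives
\[
\frac1kH_\mu(\cP^{S_k})\leq\frac{H_\mu(\cP,n',\epsilon)}{b(n')}\cdot\frac{b(n')}{d\,b(n)}+\kappa_\cP\sqrt{M\epsilon}.
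\]
Since $b(n')/b(n)\leq n'/n\to1+\gamma$, we get $h^S_\mu(\cP)\leq(1+\gamma)\ment_b(T)/d+\kappa_\cP\sqrt{M\epsilon}$. Letting $\epsilon\to0$ and then $\gamma\to0$ proves \eqref{upper}.

Now let $0<\chi<\ment_b(T)$. There exist $\cP$, $\epsilon\in(0,1)$ and $n_j\to\infty$ with $H_\mu(\cP,n_j,\epsilon)\geq\chi b(n_j)$. We may assume that $a_j=n_1+\dots+n_{j-1}$ is $o(b(n_j))$. Let $K=8\chi/\epsilon^2$, and consider Lemma \ref{sampling} with $F=[0,n_j)$ and $m=\lceil Kb(n_j)\rceil$. If its hypothesis fails then $h>2\chi b(n_j)-\log2$, and if it holds then $h\geq\chi b(n_j)-\log4$. In both cases, after a translation, we find $R_j\subseteq[a_j,a_{j+1})$ with
\[
|R_j|\leq\lceil Kb(n_j)\rceil,\qquad H_\mu(\cP^{R_j})\geq\chi b(n_j)-\log4.
\]

For $c>0$ let $B=\{n\geq0:\lfloor cb(n+1)\rfloor>\lfloor cb(n)\rfloor\}$. The increments of $b$ tend to zero, so $B(n)=cb(n)+O(1)$. Let $S=B\cup\bigcup_jR_j$. Then
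\[
S(a_{j+1})\leq a_j+|R_j|+B(n_j+a_j)\leq(c+K+o(1))\,b(n_j).
\]
It follows that $c\leq d_b(S)\leq c+K$ and $h^S(T)\geq\chi/(c+K)$. Letting $c\to\infty$ we see that the supremum is at least $\chi$.
\end{proof}

Recall that $\ent_b$ and $\ment_b$ vanish together. Theorem \ref{variational} and \eqref{upper} therefore give the following.

\begin{corollary}
We have $\ent_b(T)=0$ if and only if $h^S(T)=0$ for every increasing sequence $S$ with $d_b(S)>0$. In particular, $T$ has zero polynomial slow entropy if and only if it has zero entropy along every increasing sequence that grows at most exponentially.
\end{corollary}

\section{Limits of the characterization}

In this section we show that $\ment_b$ cannot be replaced by $\ent_b$ in Theorem \ref{variational}, and that intervals alone are not enough in Corollary \ref{same}. Both examples are finite group extensions of rotations. Distances between probability laws are in total variation. We will use that two laws at distance $\delta$ on a set with $D$ elements have entropies that differ by at most $\delta\log D+\log2$.

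\subsection{Extensions of rotations}

We identify $\T$ with $[0,1)$ and write $\{x\}$ for the fractional part of $x$. A \textbf{step function of mesh $1/q$} on $\T^d$ is a function that is constant on each of the $q^d$ boxes of the standard grid. We identify it with its partition into level sets.

\begin{lemma}\label{step}
Let $c$ be a step function of mesh $1/q$ on $\T^d$, and $D=\lceil2d/\epsilon^2\rceil$. For every rotation of $\T^d$, with Haar measure $\lambda$, and every $n$, we have $N_\lambda(c,n,\epsilon)\leq(qD)^d$.
\end{lemma}

\begin{proof}
The set $V$ of points with a coordinate within $1/(qD)$ of a multiple of $1/q$ has measure at most $\epsilon^2$. Thus the points that visit $V$ at more than $\epsilon n$ of the times in $[0,n)$ form a set $W_0$ of measure at most $\epsilon$. Cut the complement of $W_0$ with the grid of mesh $1/(qD)$. The orbits of two points in the same piece give the same value of $c$ whenever the first orbit is outside $V$.
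\end{proof}

Let $A$ be $\F_2$ or $\F_2^2$. For each $k\geq1$, which we call a \textbf{level}, let $Z_k$ be a finite-dimensional torus, $\theta_k\in Z_k$, and $c_k:Z_k\to A$ a step function. We require that $1$ and the coordinates of all the $\theta_k$ are rationally independent. We also require that $\sum_k\rho_k<\infty$, where $\rho_k$ is the measure of $\{z:c_k(z+\theta_k)\neq c_k(z)\}$. On $X=(\prod_kZ_k)\times A$, with Haar measure $\mu$, we define
\begin{equation}\label{skew}
T(z,u)=\Big(z+\theta,\ u+\sum_k\big(c_k(z_k+\theta_k)-c_k(z_k)\big)\Big).
\end{equation}
By the Borel--Cantelli lemma, almost surely the sum has finitely many nonzero terms. Let $\cP$ be the partition given by the coordinate $u$, and let $C_k(t)=c_k(z_k+t\theta_k)$. The processes $C_k$ are independent, and for every $K\geq0$ the name of $(z,u)$ is
\begin{equation}\label{name}
t\longmapsto v_K+\sum_{k\leq K}C_k(t)+\sum_{k>K}\big(C_k(t)-C_k(0)\big),
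\end{equation}
where $v_K=u-\sum_{k\leq K}C_k(0)$ is uniform in $A$ and independent of $z$.

\begin{lemma}\label{extension}
Let $T$ be given by \eqref{skew}.
\begin{enumerate}
\item For every partition $\cQ$ we have $H_\mu(\cQ^R)\leq H_\mu(\cP^R)+o(|R|)$ as $|R|\to\infty$. In particular $h^S(T)=h^S_\mu(\cP)$ for every $S$.
\item In the definition of $\ent_b(T)$ it is enough to use the partition $\cP$.
\item Suppose there are finite sets $R_k$, with $|R_k|\to\infty$, such that the distance from the law of $C_k|_{R_k}$ to the uniform law on $A^{R_k}$ tends to $0$. Then $T$ is ergodic.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\cQ_0$ denote a grid partition of mesh $1/q$ on $d$ coordinates of $z$. The partitions $\cP\vee\cQ_0$ generate the $\sigma$-algebra, and $\cQ_0^R$ has at most $(q|R|)^d$ atoms. Thus (1) follows from
\[
H_\mu(\cQ^R)\leq H_\mu(\cP^R)+d\log(q|R|)+|R|\,H_\mu(\cQ|\cP\vee\cQ_0).
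\]

For (2), choose $\cQ_0$ so that $\cQ$ agrees with a partition coarser than $\cP\vee\cQ_0$ outside a set of measure $\epsilon^2/8$. The points that visit this set more than $\epsilon n/4$ times in $[0,n)$ have measure at most $\epsilon/2$. Hence
\[
N_\mu(\cQ,n,\epsilon)\leq N_\mu(\cP\vee\cQ_0,n,\epsilon/2)\leq N_\mu(\cP,n,\epsilon/4)\,N_\mu(\cQ_0,n,\epsilon/4),
\]
and the last factor is bounded by Lemma \ref{step}.

For (3), suppose that $T$ is not ergodic. The rotation is ergodic, so expanding an invariant function in the characters of $A$ gives an invariant function $\psi(z)\chi(u)$ with $|\psi|=1$ and $\chi$ nontrivial. The translates of $\psi$ are precompact in $L^2$, and hence so is the orbit of $f(z,u)=\chi(u)$. However, by independence of the levels,
\[
|\langle f\circ T^t,f\circ T^{t'}\rangle|\leq|\E\chi(C_k(t)-C_k(t'))|\leq\frac12
\]
for all distinct $t,t'\in R_k$ when $k$ is large. This is a contradiction.
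\end{proof}

\subsection{Polynomial slow entropy}

In the next example each level has two coordinates, and each coordinate alternates very slowly between a high and a low complexity. In one transformation the two coordinates are high at the same time, and in the other they never are. Sequence entropy only sees the average complexity, while slow entropy sees the largest one. We begin with the words that will be used.

\begin{lemma}\label{words}
Let $k\geq1$. For every sufficiently large prime $p$ there are functions $g_l:\F_p^2\to\F_2$, $0\leq l\leq8^k$, with the following properties, where $L=\lceil(\log p)^2\rceil$.
\begin{enumerate}
\item If $J$ is a set of at most $2^k$ triples $(l,h,i)$ and $j$ is uniform in $\F_p$, then the law of $(g_l(j+h,i))_{(l,h,i)\in J}$ is within $2^{-k}$ of the uniform law.
\item For each $l$, any two of the $p^2$ words $(g_l(j+h,i))_{h=1}^L$, $(j,i)\in\F_p^2$, differ in at least $L/4$ places.
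\end{enumerate}
\end{lemma}

\begin{proof}
Choose all the values independently and uniformly. Given $J$ and a pattern in $\F_2^J$, the proportion of $j$ that produce this pattern has mean $2^{-|J|}$. It depends on at most $|J|p$ values, and each of them changes it by at most $|J|/p$. By McDiarmid's bounded differences inequality \cite{Mc}, it deviates from its mean by more than $\eta$ with probability at most $2\exp(-2\eta^2p/|J|^3)$. The number of sets $J$ and patterns is polynomial in $p$, so (1) holds with probability tending to $1$.

For $(j,i)\neq(j',i')$, the $L$ bits $g_l(j+h,i)+g_l(j'+h,i')$ are independent and uniform. This is clear if $i\neq i'$. If $i=i'$, it holds because the pairs $\{j+h,j'+h\}$ are $L<p$ distinct edges of a cycle of length $p$, and so form a forest. By Hoeffding's inequality, (2) fails with probability at most $(8^k+1)p^4e^{-L/8}$, which tends to $0$.
\end{proof}

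\begin{theorem}\label{threefour}
There exist ergodic transformations $T$ and $T'$ such that $h^S(T)=h^S(T')$ for every sequence $S$, while the polynomial slow entropy of $T$ is $3$ and that of $T'$ is $4$.
\end{theorem}

\begin{proof}
We describe level $k$. Let $a=8^k$, let $p=p_k$ be a large prime, and let $g_l$ and $L$ be given by Lemma \ref{words}. For $q\in\{a,a+1\}$ and $(x,y,w)\in\T^3$ we put $j=\lfloor px\rfloor$, $i=\lfloor py\rfloor$, $l=\lfloor qw\rfloor$ and
\[
f_q(x,y,w)=\begin{cases}g_l(j,i)&\text{if }l<q/3,\\ g_l(j+i^2,0)&\text{otherwise.}\end{cases}
\]
We call $(j,i,l)$ the \textbf{cell} of the point, and we call the two cases \textbf{high} and \textbf{low}. The case is high if $w<1/3$ and low if $w\geq1/2$. For $\tau\in\{0,1/2\}$ we define $c_k:\T^5\to\F_2^2$ by
\[
c_k(x,y,x',y',w)=\big(f_a(x,y,w),\ f_{a+1}(x',y',w+\tau)\big).
\]
This is a step function of mesh $1/(2a(a+1)p)$. We denote by $(j',i',l')$ the cell used by the second coordinate. We choose $\theta_k$, independently of $\tau$, with its $x$ and $x'$ coordinates in $(p^{-2},2p^{-2})$ and the other three in $(0,p^{-4})$. Then $\rho_k\leq5/p_k$.

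The primes are chosen inductively, with $p_k\geq2p_{k-1}$ and $\log p_k>8^k+1$. We also require that $\log p_k$ exceeds the bound of Lemma \ref{step} for the step function $c_1+\dots+c_{k-1}$ and $\epsilon=1/k$. Let $T$ and $T'$ be the transformations \eqref{skew} with $\tau=1/2$ and $\tau=0$, respectively. For $T$ the two coordinates of $c_k$ are never both high.

\medskip
\emph{Step 1: the law of one level on a small set.}
Let $R\subseteq\Z$ have $m\leq2^k$ elements. Let $\Pi$ and $\Pi'$ be the partitions of $R$ according to the cells used by the first and by the second coordinate of $C_k$. Condition on $w$ and on the fractional parts of $px,py,px',py'$. This fixes $\Pi$ and $\Pi'$, and leaves $j,i,j',i'$ independent and uniform in $\F_p$.

The first cell at time $t$ is $(j+\alpha_t,i+\beta_t,l_t)$, where $\alpha_t,\beta_t,l_t$ are now fixed. In the notation of Lemma \ref{words}(1), the first coordinate of $C_k(t)$ corresponds to the triple $(l_t,\alpha_t,i+\beta_t)$ in the high case and to $(l_t,\alpha_t+(i+\beta_t)^2,0)$ in the low case. Two times in different atoms of $\Pi$ give the same triple for at most one value of $i$. Hence the first coordinate of $C_k|_R$ is within $2^{-k}+m^2/p\leq2^{1-k}$ of the law that puts independent fair bits on the atoms of $\Pi$. The same holds for the second coordinate and $\Pi'$, and the two coordinates are conditionally independent.

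For $R=\{2pr:0\leq r<2^k\}$ all the atoms of $\Pi$ and $\Pi'$ are singletons. Therefore $T$ and $T'$ are ergodic by Lemma \ref{extension}(3).

For general $R$, the partition $\Pi$ is a function of $\{px\},\{py\},\{aw\}$, and $\Pi'$ is a function of $\{px'\},\{py'\}$ and $\omega=\{(a+1)(w+\tau)\}$. Moreover, $\Pi'$ depends on $\omega$ only through a partition of $[0,1)$ into at most $m+1$ intervals. Given $\{aw\}$, the variable $\omega$ is uniform on a coset of $\frac1a\Z/\Z$, so the conditional probability of each interval is within $1/a$ of its length. Thus the law of $(\Pi,\Pi')$ is within $(m+1)/a\leq2^{-k}$ of the product of its marginals. Let $\widetilde C_k$ be defined as $C_k$, but with an independent copy of $w$ in the second coordinate. We conclude that the laws of $C_k|_R$ and $\widetilde C_k|_R$ are at distance $O(2^{-k})$.

\medskip
\emph{Step 2: the sequence entropies agree.}
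Let $R\subseteq\Z$ have $m\geq2$ elements. By invariance we may assume that $0\in R$. Let $K=\lceil\log_2m\rceil$. In \eqref{name}, replace $C_k$ by $\widetilde C_k$ for all $k>K$, and let $U$ and $V$ be the two coordinates of the resulting name on $R$. By Step 1 this changes the law of the name by $O(1/m)$, so
\[
H_\mu(\cP^R)=H(U,V)+O(1).
\]
Let $\Lambda$ and $\Lambda'$ list the indices $l$ and $l'$, respectively, at all times in $R$ and all levels $k\leq K$. At level $k$ these indices cut the $w$-circle into at most $(2\cdot8^k+1)m$ arcs. Hence $H(\Lambda,\Lambda')=O(\log^2m)$. Apart from $\Lambda$ and $\Lambda'$, the names $U$ and $V$ depend on disjoint families of independent variables, and these are independent of $(\Lambda,\Lambda')$. It follows that
\[
H_\mu(\cP^R)=H(U|\Lambda)+H(V|\Lambda')+O(\log^2m).
\]
Neither the law of $(U,\Lambda)$ nor the law of $(V,\Lambda')$ depends on $\tau$. By Lemma \ref{extension}(1), $h^S(T)=h^S(T')$ for every $S$.

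\medskip
\emph{Step 3: upper bounds for slow entropy.}
Let $\sigma=3$ for $T$ and $\sigma=4$ for $T'$. Fix $\epsilon>0$, let $n$ be large, and let $k$ be the largest level with $p=p_k\leq n/\epsilon$. We treat separately the terms of \eqref{name} with $K=k$. When the resulting partitions are joined, the errors add and the numbers of atoms multiply.

The levels above $k$ are constant on $[0,n)$ outside a set of measure $10n/p_{k+1}\leq10\epsilon$. The variable $v_k$ takes four values. The sum of the levels below $k$ has an $\epsilon$-partition with $N\leq\log p$.

It remains to consider level $k$. If $n\geq p^2$, Lemma \ref{step} gives an $\epsilon$-partition with $N\leq p^{5+o(1)}\leq n^3$. Suppose that $n<p^2$. Let $\Gamma$ be the event that $i,i',l,l'$ do not change during $[0,n)$; its probability is $1-O(1/p)$. On $\Gamma$, if the first coordinate is high then its name is the name of $(x,y)$ for a step function of mesh $1/p$ on $\T^2$. If it is low then its name is the name of the uniformly distributed point $x+i^2/p$ for a step function of mesh $1/p$ on $\T$. The same holds for the second coordinate. We apply Lemma \ref{step} for each of the at most $(a+1)^2$ values of $(l,l')$, which is independent of $(x,y,x',y')$. This gives a $3\epsilon$-partition with $N\leq p^{\sigma+o(1)}$.

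Altogether $N_\mu(\cP,n,14\epsilon)\leq n^{\sigma+o(1)}$. By Lemma \ref{extension}(2), the polynomial slow entropy is at most $\sigma$.

\medskip
\emph{Step 4: lower bounds for slow entropy.}
Fix a large level $k$ and let $n=p(L+1)$. During $[0,n)$ the index $\lfloor px\rfloor$ takes each of the values $j+1,\dots,j+L$ at least $p/3$ times, and likewise for $x'$. Condition on $v_k$, on the other levels, on $w$ and on the fractional parts of $px,py,px',py'$. This decides the event $\Gamma'=\Gamma\cap\{w<1/3\}$, whose probability is $1/3-o(1)$.

On $\Gamma'$ the name on $[0,n)$ is determined by $(j,i,j'+i'^2)$ for $T$, and by $(j,i,j',i')$ for $T'$. This tuple is uniform on $p^\sigma$ values. By Lemma \ref{words}(2), different values give names at Hamming distance at least
\[
\frac{(L/4)(p/3)}{p(L+1)}\geq\frac1{24}.
\]
Thus a set of diameter at most $1/25$ meets $\Gamma'$ in measure at most $p^{-\sigma}$, and $N_\mu(\cP,n,1/25)\geq p^\sigma/4$. Since $\log n/\log p\to1$, the polynomial slow entropy is at least $\sigma$.
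\end{proof}

\begin{remark}
For $b(t)=\log(1+t)$, Theorem \ref{variational} gives $\ment_b(T')=\ment_b(T)\leq3<\ent_b(T')$. Hence the two versions of slow entropy can differ for an ergodic transformation.
\end{remark}

\subsection{Time reversal}

The numbers $N_\mu(\cP,n,\epsilon)$ and $H_\mu(\cP,n,\epsilon)$ are the same for $T$ and $T^{-1}$, because $T^{n-1}$ is a measure-preserving isometry between the two Hamming distances. Sequence entropy does not have this symmetry. We use linear relations that hold on a set of times but not on its reflection, as in Ledrappier's example \cite{Le}. A similar asymmetry for triple correlations appears in \cite{Ry}.

\begin{theorem}\label{inverse}
There exist an ergodic transformation $T$ and an increasing sequence $S$ such that $h^S(T)=0$ and $h^S(T^{-1})>0$.
\end{theorem}

\begin{proof}
We use \eqref{skew} with $A=\F_2$ and $Z_k=\T$. The function $c_k$ will have mesh $1/q_k$. At level $k$, let $f_1,\dots,f_m$ be the irreducible polynomials over $\F_2$ of degree at most $d$. Since $m/d\to\infty$ as $d\to\infty$, we can choose $d$ with
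\[
d+\sum_{k'<k}\log(q_{k'}m)\leq m/k.
\]
Let $E$ be the field with $2^{md+1}$ elements, $\Tr:E\to\F_2$ the trace, $g$ a generator of $E^*$, and $q=q_k=|E^*|$. The degree of $g$ over $\F_2$ is $md+1$, so the elements $f_i(g)$ are distinct and nonzero. Their inverses are linearly independent over $\F_2$. Indeed, a relation indexed by a nonempty set $I$ would make $g$ a root of $\sum_{i\in I}\prod_{i'\in I\setminus\{i\}}f_{i'}$. This polynomial has degree at most $md$, and it is nonzero modulo each $f_i$ with $i\in I$.

Write $f_i(g)=g^{e_i}$ with $0\leq e_i<q$, and let $c_k(z)=\Tr(g^{\lfloor qz\rfloor})$. Let $r_k=2^kq_{k-1}r_{k-1}$, with $q_0=r_0=1$, and $R_k=\{r_ke_1,\dots,r_ke_m\}$. Choose $\theta_k$ so close to $1/(qr_k)$ that $\rho_k\leq2/r_k$ and that, with probability at least $1-1/k$,
\[
C_k(\pm r_ke_i)=\Tr\big(\xi f_i(g)^{\pm1}\big)\qquad\text{for all }i,
\]
where $\xi=g^{\lfloor qz_k\rfloor}$ is uniform in $E^*$.

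By linear independence, the law of $C_k|_{-R_k}$ is at distance $o(1)$ from the uniform law. Thus $T$ is ergodic by Lemma \ref{extension}(3), and by \eqref{name} and independence,
\[
H_\mu(\cP^{-R_k})\geq H(C_k|_{-R_k})=(\log2-o(1))|R_k|.
\]
On the other hand, the bits $\Tr(\xi f_i(g))$ are determined by the $d+1$ bits $\Tr(\xi g^h)$, $0\leq h\leq d$. Each level $k'<k$ has at most $q_{k'}m$ names on $R_k$. The levels above $k$ are constant on $[0,qr_k]$ outside a set of measure $2^{1-k}$. Therefore $H_\mu(\cP^{R_k})=o(|R_k|)$, and by Lemma \ref{extension}(1) the same is true for every partition.

We conclude that condition (2) of Theorem \ref{main} fails when the action on $X$ is generated by $T^{-1}$ and the action on $Y$ by $T$. Hence condition (1) fails for some increasing sequence.
\end{proof}

The transformations of this section have eigenfunctions. We do not know if sequence entropy determines polynomial slow entropy among mixing transformations.

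\end{document}
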